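# UPPER TAILS OF THE INTERSECTION LOCAL TIME OF TWO RANDOM WALKS IN THE CRITICAL DIMENSION FOUR

Claude

*Autonomous unpublished manuscript*

Let $I_n$ be the intersection local time, up to time $n$, of two independent symmetric continuous-time random walks on $\mathbb Z^4$ with bounded steps. We prove that

$$\log\mathbb P\{I_n\ge x_n\}\sim-(\log n)\,J\big(x_n/(\log n)^2\big)$$

throughout the range $\log n\ll x_n\ll n^2$. The function $J$ is given explicitly by the best constants of the Sobolev inequalities on $\mathbb R^4$ and on $\mathbb Z^4$. The tail is exponential below the scale $(\log n)^2$ and stretched exponential above it, and $J$ describes the crossover exactly. The proof uses exponential times, smoothing of local times, and an estimate for the spectral measure of the Green operator along one trajectory.

*Key words and phrases.* Intersection local time, critical dimension, moderate deviations, Sobolev inequality.

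**1. Introduction.** Let $X$ and $X'$ be independent random walks on $\mathbb Z^4$ that start at $0$ and jump at rate $1$. Their common step distribution is symmetric and finitely supported, generates $\mathbb Z^4$, and has covariance matrix $\Gamma$. Write $l_n$ and $l_n'$ for their occupation measures on $[0,n]$. We study

$$I_n=\int_0^n\!\!\int_0^n\mathbf 1_{\{X_s=X'_t\}}\,ds\,dt=\sum_x l_n(x)l'_n(x).$$

Throughout,

$$L=\log n,\qquad a=\frac1{2\pi^2\sqrt{\det\Gamma}}.$$

For $p$ walks in $\mathbb Z^d$, the upper tail of the intersection local time is well understood when $p(d-2)\ne d$. For $p(d-2)<d$ and $d\geq2$, Chen (2004) expressed the moderate deviations through the best Gagliardo–Nirenberg constant. For $p(d-2)>d$, Chen and Mörters (2009) found a stretched exponential tail whose constant is given by a variational problem on the lattice. See Asselah and Schapira (2023) for intersections of ranges.

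The case $d=4$, $p=2$ is critical, and sharp results have been available only at the two ends of the range. At the lower end, and in discrete time, Le Gall (1986) showed that $I_n/L$ converges in law to $aZ^2/2$, where $Z$ is standard normal. Marcus and Rosen (1997) proved that

$$\limsup_{n\to\infty}\frac{I_n}{\log n\,\log\log\log n}=a\qquad\text{a.s.}$$

At the upper end, Castell (2010) obtained the asymptotics of $\log\mathbb P\{I_n\ge x\}$ for continuous-time simple random walk when $n\ll x\ll n^2$. Her upper bound goes through the self-intersection local time, which is already of order $n$. The critical dimensions are discussed, and left open, in Section 7.4 of Chen (2010).

A short computation shows where the difficulty lies. Following Chen (2004), stop the walks at independent exponential times of rate $\kappa=1/n$. Let $G_\kappa$ be the Green function of the stopped walk and $I$ the resulting intersection local time. With $x_{\sigma(0)}=0$, Kac's formula and Hölder's inequality give

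$$\mathbb EI^m=\sum_{x_1,\dots,x_m}\Big[\sum_\sigma\prod_{k=1}^mG_\kappa(x_{\sigma(k)}-x_{\sigma(k-1)})\Big]^2\le(m!)^2\Big(\sum_xG_\kappa(x)^2\Big)^m.$$

In subcritical dimensions this bound has the right order. Here $\sum G_\kappa^2\asymp L$, and the bound only yields a tail $\exp\{-c\sqrt{x/L}\}$. The weak law suggests $\exp\{-x/(aL)\}$, while Castell's theorem suggests $\exp\{-c\sqrt x\}$. These two exponents are comparable when $x\asymp L^2$.

QUESTION. How far does each of the two tails extend, and what is the rate at the scale $L^2$ where they meet?

Theorem 2.1 answers both parts.

**2. Main results.** Let $\mathcal L$ be the generator of $X$. Write $\langle f,g\rangle=\sum_xf(x)g(x)$ and $\mathcal E(f)=\langle f,-\mathcal Lf\rangle$. For $d=4$ and $p=2$ the Gagliardo–Nirenberg inequality becomes the Sobolev inequality. We need its best constants on the lattice and in the continuum:

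$$K=\sup_f\frac{\sum_xf(x)^4}{\mathcal E(f)^2},\qquad K_\infty=\sup_{f\in C_c^\infty(\mathbb R^4)}\frac{\int f^4}{\big(\frac12\int\nabla f\cdot\Gamma\nabla f\big)^2}=\frac{3a}4. \tag{2.1}$$

The first supremum is over finitely supported functions, and it is finite by the discrete Sobolev inequality. The value of $K_\infty$ comes from the sharp inequality $\|\nabla f\|_2^4\ge\frac{32\pi^2}3\|f\|_4^4$ [Talenti (1976)]. Slowly varying test functions show that $K\ge K_\infty$. Define

$$J_\infty(y)=\begin{cases}y/a,&0\le y\le4a/3,\\[2pt] 4\sqrt{y/(3a)}-4/3,&y\ge4a/3,\end{cases}\qquad J(y)=\min\Big\{J_\infty(y),\,2\sqrt{y/K}\Big\}.$$

THEOREM 2.1. *If $x_n/L\to\infty$ and $x_n/n^2\to0$, then*

$$\log\mathbb P\{I_n\ge x_n\}\sim-L\,J(x_n/L^2). \tag{2.2}$$

*Specifically,*

$$\log\mathbb P\{I_n\ge x_n\}\sim-\frac{x_n}{aL}\qquad\text{if }L\ll x_n\ll L^2,$$

$$\mathbb P\{I_n\ge yL^2\}=n^{-J(y)+o(1)}\qquad\text{for every }y>0,$$

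$$\log\mathbb P\{I_n\ge x_n\}\sim-2\sqrt{x_n/K}\qquad\text{if }L^2\ll x_n\ll n^2.$$

The first regime carries over to discrete time. Let $S,S'$ be the jump chains of $X,X'$, and put $\tilde I_n=\#\{(i,j):0\le i,j<n,\ S_i=S'_j\}$.

COROLLARY 2.2. *If $L\ll x_n\ll L^2$, then $\log\mathbb P\{\tilde I_n\ge x_n\}\sim-x_n/(aL)$.*

An elementary minimization gives

$$L\,J(x/L^2)=\inf_{u\ge0}\Big\{u+\frac x{\lambda(u)}\Big\},\qquad\lambda(u)=\max\{aL+K_\infty u,\ Ku\}. \tag{2.3}$$

This formula reflects the proof. Given $X$, the tail of $I_n$ is governed by an eigenvalue of the Green operator along the path of $X$, and the relevant eigenvalue is typically $aL$. At a cost $e^{-u}$, the walk $X$ can increase it in two ways. It can linger in a region of diameter $n^{1/2-o(1)}$, which adds $K_\infty u$. Or it can linger in a bounded region, which produces a separate eigenvalue $Ku$.

REMARK 2.1. The second piece of $J_\infty$ is part of $J$ on a nontrivial interval exactly when $K<3a$. We do not evaluate $K$. We also do not treat the other critical case $d=p=3$, or discrete time beyond Corollary 2.2, where the lattice variational problem is different.

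The use of exponential times in the lower bounds comes from Chen (2004). Like that paper, we also smooth the local times and apply Hölder's inequality to reach a sharp Sobolev-type constant. Two features are specific to criticality. First, we smooth at a radius proportional to the distance from the origin. The part removed by smoothing does not vanish, and it produces the term $aL$. Second, $J$ need not be convex in $\log y$, so moment bounds alone cannot give (2.2). We estimate a spectral measure instead.

The law of large numbers behind the term $aL$ is classical [Lawler (1991)]. It also governs the capacity of the range in $\mathbb Z^4$ [Asselah, Schapira and Sousi (2019)]. Lemma A.1 is a version of an estimate of Frazier, Nazarov and Verbitsky (2014).

Section 3 introduces the Green operators and bounds the smoothed local times. Section 4 controls what smoothing removes. The upper and lower bounds in Theorem 2.1 are proved in Sections 5 and 6, and Corollary 2.2 in Section 7. Two analytic lemmas are in the Appendix.

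**3. Green operators and smoothed local times.** Put $r(x)=1+|x|$. Let $p_t$ be the transition function, $G_\kappa=\int_0^\infty e^{-\kappa t}p_t\,dt$ and $G=G_0$. We use the standard estimates [Lawler and Limic (2010), Chapters 2 and 4]

$$p_t(x)\le Ct^{-2},\quad p_t(0)\sim\frac a{2t^2},\quad G(x)=\frac a{x\cdot\Gamma^{-1}x}+O(|x|^{-4}),\quad G\asymp r^{-2}. \tag{3.1}$$

By the local limit theorem, $G_\kappa(x)\ge c/s$ whenever $s$ is large, $|x|^2\le Cs$ and $\kappa s\le1$. Since $G\asymp r^{-2}$,

$$G(y)G(x-y)\le CG(x)\{G(y)+G(x-y)\}. \tag{3.2}$$

For a finitely supported $\mu\ge0$, define

$$T_\mu f=G*(f\mu),\qquad D(\mu)=\sup_x\,G*\mu(x).$$

The operator $T_\mu$ is positive definite on $L^2(\mu)$, and $\|T_\mu\|\le D(\mu)$. We will use the variational identities

$$\langle\nu,G_\kappa*\nu\rangle=\sup_f\frac{\langle\nu,f\rangle^2}{\mathcal E(f)+\kappa\|f\|_2^2},\qquad\|T_\mu\|=\sup_f\frac{\langle\mu,f^2\rangle}{\mathcal E(f)}. \tag{3.3}$$

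The Schur test with $G*r^{-3}\le Cr^{-1}$ gives Hardy's inequality $\langle r^{-2},f^2\rangle\le C\mathcal E(f)$.

Let $\zeta$ be an independent exponential time of rate $\kappa$, with $\zeta=\infty$ if $\kappa=0$. Set $H_\mu=\int_0^\zeta\mu(X'_t)\,dt$.

LEMMA 3.1. *Let $Tf=G_\kappa*(f\mu)$. For $y$ in the support of $\mu$,*

$$\mathbb P_y\{H_\mu>u\}=(e^{-uT^{-1}}1)(y). \tag{3.4}$$

*Moreover,*

$$\mathbb P_0\{H_\mu>u\}\ge\frac1{D(\mu)}\sum_yG_\kappa(y)\mu(y)\mathbb P_y\{H_\mu>u\}. \tag{3.5}$$

*If $0\le\varphi\le1$, $\lambda>0$ and $\langle\varphi\mu,G_\kappa*(\varphi\mu)\rangle\ge\lambda\langle\mu,\varphi^2\rangle$, then for $0<\eta<1$,*

$$\sum_y\mu(y)\mathbb P_y\{H_\mu>u\}\ge\frac{\eta\lambda}{D(\mu)}\langle\mu,\varphi^2\rangle\exp\Big\{-\frac u{(1-\eta)\lambda}\Big\}. \tag{3.6}$$

PROOF. Run $X'$ with the clock $\int\mu(X'_t)\,dt$. This gives a Markov chain on the support of $\mu$, with lifetime $H_\mu$ and Green operator $T$. Its generator is $-T^{-1}$, which proves (3.4).

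By the Markov property, the sum in (3.5) equals $\mathbb E_0(H_\mu-u)^+$. Stopping when the clock reaches $u$ shows that this is at most $D(\mu)\mathbb P_0\{H_\mu>u\}$.

The matrix $e^{-uT^{-1}}$ has nonnegative entries. Hence the left side of (3.6) is at least $\langle\varphi,e^{-uT^{-1}}\varphi\rangle_{L^2(\mu)}$. The normalized spectral measure of $\varphi$ is carried by $(0,D(\mu)]$ and has mean at least $\lambda$. It therefore gives mass at least $\eta\lambda/D(\mu)$ to $((1-\eta)\lambda,\infty)$. $\square$

Extend $X$ to negative times by an independent copy. Let $l$ be the occupation measure of this two-sided walk on $[-2n,2n]$. Put $h_t=\int_0^tp_s\,ds$.

LEMMA 3.2. (i) *There is $\theta_0>0$ such that for $0<\theta\le\theta_0$ and all $x$ and $t$,*

$$\mathbb E\exp\Big\{\theta\int_0^tG(X_s-x)\,ds\Big\}\le C(1+t)^{a\theta/2+C\theta^2}.$$

(ii) *There are $c_0,C_0>0$ such that $\mathbb P\{D(l)>u\}\le e^{-c_0u}$ for $u\ge C_0L$.*

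(iii) *As $t\to\infty$,*

$$\Xi_t:=\frac1{t\log t}\int_0^t\!\!\int_0^th_t(X_s-X_{s'})\,ds\,ds'\longrightarrow a\quad\text{in }L^1.$$

PROOF. Let $w_0=\frac a2\log(1+x\cdot\Gamma^{-1}x)$. Taylor's formula and (3.1) give $G-\mathcal Lw_0=O(r^{-4})$. Hence $w=w_0-G*(G-\mathcal Lw_0)$ satisfies

$$\mathcal Lw=G,\qquad w=a\log r+O(1),$$

and its increments over one step are $O(1/r)$. It follows that $e^{\theta w}\mathcal Le^{-\theta w}\le-(\theta-C\theta^2)G$ for $0<\theta\le1$. If $Y$ denotes the integral in (i), then

$$\mathbb E\exp\{(\theta-C\theta^2)Y-\theta[w(X_t-x)-w(-x)]\}\le1.$$

Now $w(X_t-x)-w(-x)\le a\log r(X_t)+C$ and $\mathbb Er(X_t)^2\le C(1+t)$. The Cauchy–Schwarz inequality, applied with $2\theta$ in place of $\theta$, gives (i).

By the maximum principle, the supremum defining $D(l)$ is attained on the range of the walk. The range lies in a ball of radius $C(n+u)$ except with probability $e^{-u}$. A union bound over this ball and (i) give (ii).

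For (iii), (3.1) gives $\mathbb E\Xi_t\to a$. Take $\theta=(\log t)^{-1/2}$ in (i) and use $h_t\le G$. Applying this forward and backward from each time $s'$ gives $\mathbb E(\Xi_t-a)^+\to0$, and (iii) follows. $\square$

From here to the end of Section 5, $b=b_n$ is any sequence with $b\ge L$.

Let $\mathcal Q$ be a family of at most $b^{50}$ disjoint subsets of $\{r\le4n\}$. Let $\Pi f$ equal the average of $f$ on each $Q\in\mathcal Q$, and $0$ elsewhere. Put

$$\tau_Q=\frac{l(Q)}{|Q|^{1/2}},\qquad\tau^*(\mathcal Q)=\max\Big\{\Big(\sum_{Q\in\mathcal Q'}\tau_Q^2\Big)^{1/2}:\mathcal Q'\subset\mathcal Q,\ |\mathcal Q'|\le\lceil b^{2/3}\rceil\Big\}.$$

Call $Q$ *heavy* if $\tau_Q>b^{3/4}$, and *light* otherwise. If $\tau^*(\mathcal Q)\le Cb$ and $n$ is large, there are fewer than $b^{2/3}$ heavy sets, because $b^{2/3}b^{3/2}\gg b^2$. In that case

$$\sum_{Q\text{ heavy}}\tau_Q^2\le\tau^*(\mathcal Q)^2. \tag{3.7}$$

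LEMMA 3.3. *Fix $\varrho,\eta>0$, and suppose that $\|\Pi(f^2)\|_2\le\varrho\,\mathcal E(f)$ for all $f$. Then, uniformly in $u\ge0$ and in $\mathcal Q$,*

$$\mathbb P\{\tau^*(\mathcal Q)>\varrho u\}\le\exp\{-(1-\eta)u+o(b)\}.$$

*The value $\varrho=\sqrt K$ is always admissible.*

PROOF. Let $v=(v_Q)$ be a nonnegative unit vector, and put

$$V=(1-\eta/2)\varrho^{-1}\sum_Qv_Q|Q|^{-1/2}\mathbf 1_Q.$$

By (3.3) and the Cauchy–Schwarz inequality, $\|T_V\|\le1-\eta/2$. Also $\langle G,V\rangle\le C\sqrt L\,\|V\|_2\le C\sqrt L$. Kac's formula and Lemma A.1, applied to both halves of the walk, give

$$\mathbb Ee^{\langle V,l\rangle}\le\Big(\sum_{m\ge0}T_V^m1(0)\Big)^2\le e^{C_\eta\sqrt L}.$$

The nonnegative unit vectors with at most $\lceil b^{2/3}\rceil$ nonzero entries have an $\eta/2$-net of size $e^{o(b)}$. Some $v$ in this net satisfies $\sum v_Q\tau_Q\ge(1-\eta/2)\tau^*(\mathcal Q)$. Markov's inequality and a union bound prove the estimate. The last assertion holds because $\Pi$ is a contraction on $\ell^2$. $\square$

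We use the following families. For $0<\varepsilon\le1/4$, partition $\mathbb Z^4$ into the maximal dyadic cubes that are single points or have side at most $\varepsilon\min_Qr$. Let $\mathcal Q_\varepsilon$ consist of those cubes that meet $\{r\le2n\}$. The cube containing $x$ has side comparable to $\max\{1,\varepsilon r(x)\}$, and $|\mathcal Q_\varepsilon|\le CL\varepsilon^{-4}$.

**4. The potential at short distances.** Define

$$D_\varepsilon(x)=\sum_{y:\,r(x-y)\le2\varepsilon r(x)}G(x-y)l(y),$$

$$\mathcal B=\big\{x:\ r(x)\le n,\ D_\varepsilon(x)>a\log(r(x)^2\wedge n)+\eta b\big\}.$$

The next lemma says that $\mathcal B$ is hardly visible from the origin, even on events of probability $e^{-Ab}$.

LEMMA 4.1. *Let $A,\eta,\eta'>0$. For every sufficiently small $\varepsilon>0$ and all large $n$,*

$$\mathbb P\Big\{\sum_{x\in\mathcal B}G(x)l(x)>\eta'b\Big\}\le e^{-Ab}.$$

PROOF. We call $\sum_{x\in E}G(x)l(x)$ the *weight* of a set $E$ of sites. The weight of a set of times is the integral of $G(X_t)$ over it.

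*Step 1: intermediate distances.* Let $D'(x)$ be the part of $D_\varepsilon(x)$ with $r(x-y)>b^{-10}r(x)$. By Lemmas 3.2(ii) and 3.3, outside an event of probability $e^{-(A+1)b}$ we have

$$D(l)\le C_Ab\quad\text{and}\quad\tau^*(\mathcal Q_\delta)\le C_Ab\ \text{ for all dyadic }\delta\in[b^{-10},4\varepsilon].$$

Fix such a $\delta$, and consider the pairs with $\delta r(x)/2<r(x-y)\le\delta r(x)$. The cubes $Q\ni x$ and $Q'\ni y$ of $\mathcal Q_\delta$ have sides comparable to $\delta r(x)$. Each cube is paired with boundedly many others, and

$$G(x)G(x-y)\le C\delta^2|Q|^{-1/2}|Q'|^{-1/2}.$$

These pairs therefore contribute at most $C\delta^2\sum\tau_Q^2$ to $\sum_{r(x)\le n}G(x)l(x)D'(x)$, where the sum runs over the cubes involved.

For those cubes, $\delta^2\tau_Q$ is comparable to the weight of $Q$. So the light cubes contribute at most $Cb^{3/4}D(l)$. By (3.7), the heavy cubes contribute at most $C_A\delta^2b^2$. Summing over $\delta$ gives

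$$\sum_{r(x)\le n}G(x)l(x)D'(x)\le C_A\big(\varepsilon^2b^2+b^{7/4}\log b\big).$$

Thus $\{r\le n,\ D'>\eta b/3\}$ has weight at most $\eta'b/2$ when $\varepsilon$ is small and $n$ is large.

It remains to treat $r(x-y)\le b^{-10}r(x)$, which forces $r(x)\ge b^{10}$. Fix one of the at most $2L$ dyadic shells $R\le r(x)<2R$ with $b^{10}/2\le R\le n$. Put

$$\rho=2Rb^{-10},\qquad s_0=R^2b^{-10},\qquad G^\rho=G\mathbf 1_{\{r\le\rho\}}.$$

By symmetry it suffices to consider times $t\in[0,2n]$. With $W_t=[0,2n]\cap[t-s_0,t+s_0]$, we have $G^\rho*l(X_t)\le F(t)+F'(t)$, where

$$F(t)=\int_{W_t}G(X_s-X_t)\,ds,\qquad F'(t)=\int_{[-2n,2n]\setminus W_t}G^\rho(X_s-X_t)\,ds.$$

Let $\mathcal F_t$ be generated by the path on $[-2n,t]$. We use the energy inequality [Dellacherie and Meyer (1982), Chapter VI]. It states that if $Z$ is an adapted increasing process with $Z_{0-}=0$ and $\mathbb E[Z_\infty-Z_{v-}\mid\mathcal F_v]\le\delta$ for all stopping times $v$, then $\mathbb EZ_\infty^m\le m!\,\delta^m$. Consequently,

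$$\mathbb P\{Z_\infty>u\}\le2e^{-u/(2\delta)}. \tag{4.1}$$

*Step 2: nearby times.* Call $t$ *bad* if $F(t)>a\log(R^2\wedge n)+\eta b/3$. Apply Lemma 3.2(i) forward and backward from $t$, with $\theta$ small depending on $\eta$. This shows that each $t$ is bad with probability at most $e^{-\gamma b}$, for some $\gamma=\gamma(\eta)>0$.

Let $z_i$ be $R^{-2}$ times the measure of the set of bad $t\in[is_0,(i+1)s_0]$ with $r(X_t)<2R$. Then $z_i\le b^{-10}$, and $z_i$ is $\mathcal F_{(i+2)s_0}$-measurable. For $t\ge(i+3)s_0$, the variable $F(t)$ is independent of $\mathcal F_{(i+2)s_0}$. Therefore, by (3.1),

$$\mathbb E\Big[\sum_{j\ge i}z_j\,\Big|\,\mathcal F_{(i+2)s_0}\Big]\le3b^{-10}+R^{-2}\int_0^\infty\min\{e^{-\gamma b},CR^4s^{-2}\}\,ds\le4b^{-10}.$$

By (4.1), $\sum_i z_i\le1/b$ except with probability $2e^{-b^9/8}$. Off this event, the bad times spent in the shell have weight at most $C/b$.

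*Step 3: distant times.* Let $\sigma$ be the first $t\ge0$ at which the occupation measure of $[-2n,t]$ has $D>b^2$. By Lemma 3.2(ii), $\mathbb P\{\sigma<2n\}\le e^{-c_0b^2}$. Define

$$Z_v=R^{-2}\int_0^{v\wedge\sigma\wedge2n}dt\int_{-2n}^{(t-s_0)\vee0}\mathbf 1_{\{r(X_s)<3R\}}G^\rho(X_t-X_s)\,ds.$$

We bound $\mathbb E[Z_\infty-Z_v\mid\mathcal F_v]$ on $\{v<\sigma\}$. By (3.2), $G*G^\rho\le C\rho^2G$. So the pairs with $s\le v$ contribute at most $C\rho^2R^{-2}b^2$.

The expected future time in $\{r<3R\}$ is at most $CR^2$. So the pairs with $s>v$ contribute at most

$$C\int_{s_0}^\infty\mathbb EG^\rho(X_t)\,dt\le C\rho^2/s_0.$$

Both contributions are $O(b^{-10})$. By (4.1), $Z_\infty\le1$ except with probability $2e^{-cb^{10}}$.

When $\sigma\ge2n$, the integral of $F'(t)$ over the positive times spent in the shell is at most $2R^2Z_\infty$. Hence those times with $F'(t)>\eta b/3$ have weight at most $C/(\eta b)$.

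Summed over the shells, Steps 2 and 3 discard a total weight $O(1/\eta)=o(b)$, outside an event of probability $O(e^{-cb^2})$. If $X_t\in\mathcal B$, then $D'(X_t)>\eta b/3$, or $t$ is bad, or $F'(t)>\eta b/3$. The lemma follows. $\square$

**5. Upper bound in Theorem 2.1.** We first bound a fixed power of $T_l$ at the origin. Recall $\lambda(u)$ from (2.3).

PROPOSITION 5.1. *Given $\delta>0$ and $A\ge1$, there is an integer $k$ such that, for each $t\in[0,A]$ and all large $n$,*

$$\mathbb P\big\{T_l^k1(0)>(\lambda(tb)+\delta b)^k\big\}\le e^{-(t-\delta)b}.$$

PROOF. Choose $A_1$ with $\mathbb P\{D(l)>A_1b\}\le e^{-(A+1)b}$, and work on the event $D(l)\le A_1b$. Let $\eta>0$ be small in terms of $\delta$ and $A$.

*Step 1: reduction to a norm.* Let $0\le\mu\le l$, and let $\Lambda\ge\max\{\|T_\mu\|,\eta b\}$. Lemma A.1, applied to $\mu/((1+\eta)\Lambda)$, gives

$$T_\mu^k1(0)\le e^{C_\eta A_1/\eta}(1+\eta)^k\Lambda^k.$$

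Fix $k$ so that the first factor is at most $(1+\eta)^k$.

By (3.2), $T_lG\le CD(l)G$. Decompose each chain contributing to $T_l^k1(0)$ at the first point where it uses $l-\mu$. This gives

$$T_l^k1(0)\le T_\mu^k1(0)+k(CA_1b)^{k-1}\langle G,l-\mu\rangle.$$

Choose $\eta'$ with $2k(CA_1)^{k-1}\eta'\le\eta^k$. Then

$$\langle G,l-\mu\rangle\le2\eta'b\quad\Longrightarrow\quad(T_l^k1(0))^{1/k}\le(1+\eta)^2\Lambda+\eta b. \tag{5.1}$$

*Step 2: choice of $\mu$.* Take $\varepsilon\le\eta$ as in Lemma 4.1, with $A+1$ in place of $A$. Work on the event that $\mathcal B$ has weight at most $\eta'b$.

The region $\sqrt L<\log r\le2\sqrt L$ contains $\lfloor L^{1/4}\rfloor$ disjoint annuli of logarithmic width $L^{1/4}$. One of them has weight at most $A_1b/\lfloor L^{1/4}\rfloor=o(b)$. Obtain $\mu$ from $l$ by deleting this annulus, the set $\mathcal B$ and the set $\{r>n\}$. The last set has weight $O(1/n)$, so the hypothesis of (5.1) holds.

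Write $\mu=\mu_{\rm in}+\mu_{\rm out}$ for the parts inside and outside the annulus. For $x$ inside and $y$ outside,

$$G(x-y)\le Ce^{-L^{1/4}}G(x)^{1/2}G(y)^{1/2}.$$

Since $\langle G,\mu\rangle\le A_1b$, it follows that

$$\|T_\mu\|\le\max\{\|T_{\mu_{\rm in}}\|,\|T_{\mu_{\rm out}}\|\}+o(b). \tag{5.2}$$

*Step 3: smoothing.* For $\nu=\mu_{\rm in}$, use $\mathcal Q=\mathcal Q_{\varepsilon^2}$ and $\varrho=\sqrt K$. For $\nu=\mu_{\rm out}$, let $\mathcal Q$ consist of the cubes of $\mathcal Q_{\varepsilon^2}$ that meet $\{\log r\ge\sqrt L\}$, and use $\varrho=\sqrt{K_\infty}+\eta$. The second choice is admissible for large $n$ by Lemma A.2. By Lemma 3.3, outside an event of probability $2\exp\{-(1-\eta)tb+o(b)\}$, we have $\tau^*(\mathcal Q)\le\varrho tb$ in both cases.

Split the kernel $G(x-y)$ of $T_\nu$ according to whether or not $r(x-y)\le\varepsilon\max\{r(x),r(y)\}$. The short-distance part is symmetric, and its row sum at $x$ is at most $D_\varepsilon(x)$. Since $\mathcal B$ has been deleted, its norm is at most

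$$4a\sqrt L+\eta b\quad\text{for }\mu_{\rm in},\qquad aL+\eta b\quad\text{for }\mu_{\rm out}.$$

In the long-distance part we have $G(x-y)\le(1+C\varepsilon)G(x'-y')$ for all $x'$ in the cube of $x$ and all $y'$ in the cube of $y$. This is trivial if both cubes are single points. Otherwise $r(x-y)\ge1/\varepsilon$ and $|x-x'|+|y-y'|\le4\varepsilon r(x-y)$, so (3.1) applies.

For $\varphi\ge0$, the quadratic form of the long-distance part is therefore at most $(1+C\varepsilon)\langle\Pi(\varphi\nu),G*\Pi(\varphi\nu)\rangle$. The Cauchy–Schwarz and Jensen inequalities give

$$\langle\Pi(\varphi\nu),f\rangle^2\le\langle\nu,\varphi^2\rangle\langle\Pi\nu,f^2\rangle.$$

By (3.3), the long-distance part has norm at most

$$(1+C\varepsilon)\sup_f\frac{\langle\Pi\nu,f^2\rangle}{\mathcal E(f)}.$$

On light cubes $\Pi\nu\le C_\varepsilon b^{3/4}r^{-2}$, so by Hardy's inequality they contribute $o(b)$ to this supremum. By (3.7), the heavy cubes contribute at most

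$$\tau^*(\mathcal Q)\sup_f\frac{\|\Pi(f^2)\|_2}{\mathcal E(f)}\le\varrho^2tb.$$

Inserting these bounds into (5.2) gives $\|T_\mu\|\le\lambda(tb)+C_A\eta b$. Since $\lambda(tb)\le C_Ab$, the proposition follows from (5.1) once $\eta$ is small enough. $\square$

The next lemma converts a pointwise bound into a bound on a spectral measure.

LEMMA 5.2. *Let $0<\lambda'<\lambda$ and $B=\{y:T_\mu^k1(y)>\lambda'^k\}$. Let $P$ be the spectral projection of $T_\mu$ on $[\lambda,\infty)$. Then*

$$\|P1\|_{L^2(\mu)}\le\frac{D(\mu)^k}{\lambda^k-\lambda'^k}\,\mu(B)^{1/2}.$$

PROOF. Put $N=T_\mu^k$ and $N_0=\mathbf 1_{B^c}N$. Then $0\le N_0^j1\le\lambda'^{kj}$, and

$$N^j1=N_0^j1+\sum_{i<j}N^i\mathbf 1_BNN_0^{j-1-i}1.$$

Apply $PN^{-j}$ to both sides, and use $\|PN^{i-j}\|\le\lambda^{k(i-j)}$. This gives

$$\|P1\|\le(\lambda'/\lambda)^{kj}\|1\|+D(\mu)^k\mu(B)^{1/2}\sum_{i<j}\lambda^{k(i-j)}\lambda'^{k(j-1-i)}.$$

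Let $j\to\infty$. $\square$

We can now prove the upper bound. Write $x=x_n$. By passing to subsequences, we may assume that $x/L^2\to y\in[0,\infty]$. The distinction between $I_n\ge x$ and $I_n>x$ does not affect (2.2). Put $b=\max\{L,\sqrt x\}$, $\mu=l_{2n}$ and $\kappa=0$.

Fix $s\in[0,n]$, and start $X'$ at $X_s$. Then $H_\mu$ dominates the intersection local time of $X$ on $[s,s+n]$ with $X'$ on $[0,n]$, which has the law of $I_n$. Averaging over $s$ and using (3.4),

$$\mathbb P\{I_n>x\}\le\frac1n\,\mathbb E\langle1,e^{-xT_\mu^{-1}}1\rangle_{L^2(\mu)}=\int e^{-x/\lambda}\,\nu_n(d\lambda). \tag{5.3}$$

Here $\nu_n$ is $1/n$ times the expected spectral measure of the function $1$. Its total mass is $2$.

Fix $\delta$ and $A$, and take $k$ from Proposition 5.1. Put $\lambda_i=\lambda(i\delta b)+2\delta b$ for $0\le i\le A/\delta$. Apply Lemma 5.2 with $\lambda=\lambda_i$ and $\lambda'=\lambda_i-\delta b$. Seen from any time $s\in[0,2n]$, the path on $[0,2n]$ is a piece of a two-sided walk on $[-2n,2n]$. Hence

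$$\mathbb E\mu(B)\le2n\,\mathbb P\{T_l^k1(0)>\lambda'^k\}.$$

Discarding the event $D(\mu)>A_1b$, we obtain

$$\nu_n[\lambda_i,\infty)\le C_{A,\delta}\,e^{-(i-1)\delta b}. \tag{5.4}$$

If $y=0$, then $b=L$. By (5.3) and (5.4) with $i=2$,

$$\mathbb P\{I_n>x\}\le2\exp\Big\{-\frac x{(a+C\delta)L}\Big\}+C_{A,\delta}e^{-\delta L}.$$

The last term is negligible because $x/L=o(L)$. Let $\delta\to0$.

If $y>0$, then $\Psi:=LJ(x/L^2)$ is comparable to $b$. Choose $A$ with $Ab\ge2\Psi$. There is a constant $C_1$ with $\lambda_{i+1}\le\lambda((i+C_1)\delta b)$. So (2.3) gives

$$(i-1)\delta b+x/\lambda_{i+1}\ge\Psi-(C_1+1)\delta b,$$

and the same lower bound holds for $x/\lambda_0$. Split the integral (5.3) at the points $\lambda_i$ and use (5.4). For small $\delta$ this yields

$$\mathbb P\{I_n>x\}\le C_{A,\delta}\exp\{-\Psi+(C_1+1)\delta b\}.$$

Letting $\delta\to0$ completes the upper bound.

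**6. Lower bounds.** We again assume that $x/L^2\to y$. Fix a small $\eta>0$. If $\mu\le l_n$, then

$$\mathbb P\{I_n>x\}\ge\mathbb P\{H_\mu>x\}-e^{-\kappa n}. \tag{6.1}$$

We apply Lemma 3.1 conditionally on $X$, in three situations.

*The typical path.* Suppose that $y=0$. Take $\kappa=L^2/n$ and $s_0=n^{1-2\eta}$. Consider the time blocks $[is_0,(i+1)s_0]$ with $n^\eta\le i\le n^{2\eta}L^{-3}$, and let $\mu_i$ be their occupation measures.

Call block $i$ *good* if its copy of $\Xi_{s_0}$ is at least $(1-\eta)a$ and $|X_t|^2\le C_2is_0$ throughout the block. By Lemma 3.2 and Doob's inequality, for a suitable $C_2$ and large $n$, the event that block $i$ is good and $D(l_n)\le C_0L$ has probability at least $1/2$.

On a good block $G_\kappa(X_t)\ge c/(is_0)$. Since $G_\kappa\ge e^{-\kappa s_0}h_{s_0}$, inequality (3.6) applies to $\mu_i$ with $\varphi=1$ and $\lambda=(1-3\eta)aL$. Use (3.5) with $\mu=l_n$, together with $H_\mu\ge H_{\mu_i}$, and take expectations:

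$$\mathbb P\{H_{l_n}>x\}\ge\frac{c_\eta}L\Big(\sum_i\frac1i\Big)\exp\Big\{-\frac x{(1-4\eta)aL}\Big\}.$$

The sum is at least $\eta L/2$, and $e^{-\kappa n}=e^{-L^2}$ is negligible. Letting $\eta\to0$ proves the lower bound for $y=0$.

From now on $y>0$. We begin with two estimates shared by the remaining cases. Let $g\ge0$ have finite support $F$ and satisfy $\mathcal E(g)+\kappa\|g\|_2^2\le1$. For a time $m\le n$, put

$$\mu=l_m\mathbf 1_F,\qquad U=\langle g^2,\mu\rangle,\qquad q=\frac{\min_FG_\kappa}{\max g^2}.$$

By (3.3), $\langle g^3,G_\kappa*g^3\rangle\ge\|g\|_4^8$. Apply (3.5) and (3.6) to the walk $X$, with the measure $g^2$ and $\varphi=g/\max g$. This gives

$$\mathbb P\{U>u\}\ge\frac{\eta q\|g\|_4^8}{D(g^2)^2}\exp\Big\{-\frac u{(1-\eta)\|g\|_4^4}\Big\}-e^{-\kappa m}. \tag{6.2}$$

Now apply the same two inequalities to $X'$, with the measure $\mu$. On the event $\langle g\mu,G_\kappa*(g\mu)\rangle\ge\lambda U$,

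$$\mathbb P\{H_\mu>x\mid X\}\ge\frac{\eta q\lambda U}{D(\mu)^2}\exp\Big\{-\frac x{(1-\eta)\lambda}\Big\}. \tag{6.3}$$

*A bounded region.* Choose $g$ and $\kappa>0$, independent of $n$, with $\|g\|_4^4\ge(1-\eta)K$. Take $m=n$ and $u=\sqrt{Kx}$. By (3.3), $\langle g\mu,G_\kappa*(g\mu)\rangle\ge U^2$, so (6.3) holds with $\lambda=u$ on $\{U>u\}$.

Since $u\ge cL$, Lemma 3.2(ii) allows us to assume that $D(\mu)\le Au$ for a large constant $A$. The terms $e^{-\kappa n}$ are negligible because $u=o(n)$. Combining (6.1)–(6.3) and letting $\eta\to0$,

$$\log\mathbb P\{I_n>x\}\ge-(2+o(1))\sqrt{x/K}. \tag{6.4}$$

This completes the case $y=\infty$.

*A large region.* Let $0<y<\infty$, and fix $t>0$. Choose a nonnegative $f\in C_c^\infty(\mathbb R^4)$ and $\delta\in(0,1)$ with

$$\tfrac12\int\nabla f\cdot\Gamma\nabla f+\delta\int f^2<1,\qquad\int f^4>(1-\eta)K_\infty.$$

For a large constant $A$, set

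$$R=\frac{\sqrt n}L,\quad g=\frac1Rf\Big(\frac\cdot R\Big),\quad\kappa=\frac\delta{R^2},\quad s_0=\frac{R^2}{L^{10}},\quad m=\lceil AL^{11}\rceil s_0,\quad u=K_\infty tL.$$

Then $q$ is bounded below, $D(g^2)$ is bounded above, and $\kappa m\ge\delta AL$. If $A$ is large enough, (6.2) gives

$$\mathbb P\{U>u\}\ge c\exp\{-tL/(1-\eta)^2\}. \tag{6.5}$$

Cut $[0,m]$ into blocks of length $s_0$. Call a block *good* if its copy of $\Xi_{s_0}$ is at least $(1-\eta)a$ and the walk oscillates by at most $R/L$ on it. These events are independent, and their common probability tends to $1$. So for any fixed $\varepsilon>0$, the proportion of blocks that are not good is at most $\varepsilon$, except with probability $e^{-cL^{11}}$. We may also assume that $D(\mu)\le A'L$ for a large constant $A'$. Neither restriction affects (6.5), apart from the value of $c$.

We have the pointwise bound

$$G_\kappa\ge e^{-\kappa s_0}h_{s_0}+G^\sharp,\qquad G^\sharp=\int_{s_0}^\infty e^{-\kappa s}p_s\,ds.$$

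On a good block, $g(X_s)^2$ varies by at most $C/(R^2L)$. Keeping only pairs of times that lie in the same good block, we get

$$\langle g\mu,h_{s_0}*(g\mu)\rangle\ge(1-\eta)a(\log s_0)(U-C\varepsilon AL-CA)\ge(1-2\eta)aLU$$

on $\{U>u\}$, provided that $\varepsilon$ is small and $n$ is large.

Next let $\psi=(\kappa-\mathcal L)g$. Then

$$\langle\psi,G^\sharp*\psi\rangle\le1,\qquad\|G^\sharp*\psi-g\|_\infty\le s_0\|\psi\|_\infty\le Cs_0R^{-3}.$$

The kernel $G^\sharp$ is positive definite, so

$$\langle g\mu,G^\sharp*(g\mu)\rangle\ge\langle g\mu,G^\sharp*\psi\rangle^2\ge(U-Cms_0R^{-4})^2=(U-o(1))^2.$$

Adding the two estimates, we find that (6.3) holds with $\lambda=(1-3\eta)(a+K_\infty t)L$. Combine this with (6.1) and (6.5), and let $\eta\to0$:

$$\liminf_{n\to\infty}\frac1L\log\mathbb P\{I_n>x\}\ge-t-\frac y{a+K_\infty t}.$$

The supremum of the right side over $t>0$ is $-J_\infty(y)$. Together with (6.4), this completes the proof of Theorem 2.1. $\square$

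**7. Discrete time.** We prove Corollary 2.2. Let $e_i$ and $e_j'$ be the holding times of the two walks, and put

$$I^*=\sum_{0\le i,j<n}e_ie'_j\mathbf 1_{\{S_i=S'_j\}}.$$

Except with probability $e^{-cn}$, we have $I_{n/2}\le I^*\le I_{2n}$. Theorem 2.1 therefore applies to $I^*$ in the range $L\ll x\ll L^2$.

Given $S$ and $S'$, the variable $I^*$ has mean $\tilde I_n$ and second moment at most $4\tilde I_n^2$. The Paley–Zygmund inequality gives

$$\mathbb P\{\tilde I_n\ge x\}\le4\eta^{-2}\,\mathbb P\{I^*\ge(1-\eta)x\},$$

which proves the upper bound.

For the lower bound, let $k'(z)$ be the number of visits of $S'$ to $z$ before time $n$, and let $l^*(z)=\sum_{i<n}e_i\mathbf 1_{\{S_i=z\}}$. The expected number of sites visited by both walks is $O(L)$. By transience, except with probability $CLe^{-c\sqrt x}$, every such site satisfies $k'(z)\le\sqrt x$ and $l^*(z)\le\sqrt x$.

Consider a sum of independent standard exponential variables with coefficients in $[0,\sqrt x]$, and suppose that the coefficients total at most $x'$, where $x'\ge x$. By Chernoff's bound, the sum exceeds $(1+\eta)x'$ with probability at most $e^{-c\eta^2\sqrt x}$. Apply this first to $\sum_ie_ik'(S_i)$, given $S$ and $S'$. Then apply it to $I^*=\sum_je'_jl^*(S'_j)$, given also the $e_i$. The result is

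$$\mathbb P\{I^*>(1+\eta)^2x\}\le\mathbb P\{\tilde I_n\ge x\}+CLe^{-c\eta^2\sqrt x}.$$

The last term is negligible because $\sqrt x\gg x/L+\log L$. Let $\eta\to0$. $\square$

## APPENDIX

Frazier, Nazarov and Verbitsky (2014) prove bounds of the following kind for general quasi-metric kernels. We include a direct proof of the case we need.

LEMMA A.1. *If $\omega\ge0$ is finitely supported and $\|T_\omega\|\le\theta<1$, then*

$$\sum_{m\ge0}T_\omega^m1(0)\le\exp\{C_\theta\langle G,\omega\rangle\}.$$

PROOF. Give the chain $0=y_0,y_1,\dots,y_m$ the value $\prod_{i=1}^mG(y_i-y_{i-1})\omega(y_i)$. Let $E_j=\{r\le2^j\}$, and let $\Phi_j$ be the total value of all chains with $y_1,\dots,y_m\in E_j$ and $m\geq0$. Thus $\Phi_{-1}=1$.

Take a chain counted in $\Phi_j$ but not in $\Phi_{j-1}$. Let $p\ge1$ be the first index with $y_p\notin E_{j-1}$. Since $\sum i^{-2}<2$, there is $i\in\{1,\dots,p\}$ with

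$$r(y_{p-i+1}-y_{p-i})\ge2^{j-2}i^{-2}.$$

On this step $G\le Ci^44^{-j}$. The part of the chain before the step is counted in $\Phi_{j-1}$. The part after it consists of $q\ge i$ points of $E_j$. For given $q$, such parts have total value at most

$$\langle\mathbf 1_{E_j},T_\omega^{q-1}\mathbf 1_{E_j}\rangle_{L^2(\omega)}\le\theta^{q-1}\omega(E_j).$$

Therefore

$$\Phi_j-\Phi_{j-1}\le C\Phi_{j-1}4^{-j}\omega(E_j)\sum_{i\ge1}i^4\sum_{q\ge i}\theta^{q-1}=C_\theta\Phi_{j-1}4^{-j}\omega(E_j).$$

Finally, $\sum_j4^{-j}\omega(E_j)\le C\langle G,\omega\rangle$. $\square$

LEMMA A.2. *For each $\eta>0$ there is $s$ such that, if every set in $\mathcal Q$ has at least $s$ points, then*

$$\|\Pi(f^2)\|_2\le(\sqrt{K_\infty}+\eta)\,\mathcal E(f)\qquad\text{for all }f.$$

PROOF. The map $f\mapsto\|\Pi(f^2)\|_2^{1/2}$ is a seminorm. It is bounded by $\|f\|_4$ and also by $s^{-1/4}\|f\|_2$.

Write $f=f_1+f_2$, where the Fourier transform of $f_1$ is the restriction of that of $f$ to $\{|\xi|\le\delta\}$, with $\delta<1$. Then $\|f_2\|_2^2\le C\delta^{-2}\mathcal E(f)$.

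Let $F$ be the extension of $f_1$ to $\mathbb R^4$ with the same Fourier transform. The transform of $F^2$ is supported inside $(-\pi,\pi)^4$, so Parseval's identity gives $\sum f_1^4=\int F^4$. Comparing Fourier symbols gives

$$\tfrac12\int\nabla F\cdot\Gamma\nabla F\le(1+C\delta^2)\mathcal E(f).$$

By (2.1),

$$\|\Pi(f^2)\|_2^{1/2}\le\big\{K_\infty^{1/4}(1+C\delta^2)^{1/2}+C\delta^{-1}s^{-1/4}\big\}\mathcal E(f)^{1/2}.$$

Choose $\delta$ small and then $s$ large. $\square$

## REFERENCES

Asselah, A. and Schapira, B. (2023). Large deviations for intersections of random walks. *Comm. Pure Appl. Math.* **76** 1531–1553.

Asselah, A., Schapira, B. and Sousi, P. (2019). Capacity of the range of random walk on $\mathbb Z^4$. *Ann. Probab.* **47** 1447–1497.

Castell, F. (2010). Large deviations for intersection local times in critical dimension. *Ann. Probab.* **38** 927–953.

Chen, X. (2004). Exponential asymptotics and law of the iterated logarithm for intersection local times of random walks. *Ann. Probab.* **32** 3248–3300.

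Chen, X. (2010). *Random Walk Intersections: Large Deviations and Related Topics*. Amer. Math. Soc., Providence, RI.

Chen, X. and Mörters, P. (2009). Upper tails for intersection local times of random walks in supercritical dimensions. *J. London Math. Soc.* **79** 186–210.

Dellacherie, C. and Meyer, P.-A. (1982). *Probabilities and Potential B*. North-Holland, Amsterdam.

Frazier, M., Nazarov, F. and Verbitsky, I. (2014). Global estimates for kernels of Neumann series and Green's functions. *J. London Math. Soc.* **90** 903–918.

Lawler, G. F. (1991). *Intersections of Random Walks*. Birkhäuser, Boston.

Lawler, G. F. and Limic, V. (2010). *Random Walk: A Modern Introduction*. Cambridge Univ. Press.

Le Gall, J.-F. (1986). Propriétés d'intersection des marches aléatoires. II. Étude des cas critiques. *Comm. Math. Phys.* **104** 509–528.

Marcus, M. B. and Rosen, J. (1997). Laws of the iterated logarithm for intersections of random walks on $Z^4$. *Ann. Inst. H. Poincaré Probab. Statist.* **33** 37–63.

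Talenti, G. (1976). Best constant in Sobolev inequality. *Ann. Mat. Pura Appl.* **110** 353–372.
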